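\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\RR}{\mathbb R}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Super-linear Pucci equation: a short proof]{Super-linear Pucci equation in the whole space: a short proof of existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Esteban, Felmer and Quaas that
$$-\M^\pm(D^2u)+|u|^{s-1}u=f(x)\quad\mbox{in }\RR^N$$
has exactly one $L^N$-viscosity solution when $s>1$ and $f\in L^N_{loc}(\RR^N)$. The earlier proofs bound approximate solutions in terms of $f$ and extract a subsequence by means of H\"older estimates. We bound the difference of two of them, in which $f$ cancels. Existence, uniqueness and a rate of convergence independent of $f$ then follow from one inequality.
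\end{abstract}
\maketitle

\section{Introduction}

Given $0<\lambda\le\Lambda$, let $\M^+(X)$ and $\M^-(X)$ be the maximum and the minimum of ${\rm tr}(AX)$ over the symmetric matrices $\lambda I\le A\le\Lambda I$, and let $\M$ denote either of these Pucci operators. This note concerns the equation
\begin{equation}\label{main}
-\M(D^2u)+|u|^{s-1}u=f(x)
\end{equation}
in $\RR^N$, where $s>1$ and nothing is required of $f$ or $u$ at infinity.

For the Laplacian, Brezis \cite{B} proved existence and uniqueness for every locally integrable $f$. Operators in divergence form were then studied by Boccardo, Gallou\"et and V\'azquez \cite{BGV}. The Pucci operators were treated by Esteban, Felmer and Quaas \cite{EFQ}, within the theory of $L^N$-viscosity solutions of Caffarelli, Crandall, Kocan and \'Swi\c{e}ch \cite{CCKS}. We reprove their main result, \cite[Theorem 1.1]{EFQ}, which is the following.

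\begin{teo}\label{teo1}
Let $s>1$, $f\in L^N_{loc}(\RR^N)$ and $\M\in\{\M^+,\M^-\}$. Then \eqref{main} has exactly one $L^N$-viscosity solution $u$ in $\RR^N$. If $f\ge0$ a.e., then $u\ge0$ everywhere.
\end{teo}

The existence proof in \cite{EFQ} regularizes $f$ and solves the equation classically in large balls. It bounds these solutions locally in terms of $f$, through a Kato inequality and a cut-off computation on the contact set. It then passes to the limit using H\"older estimates, a diagonal subsequence and the stability theorem of \cite{CCKS}. Uniqueness needs a separate argument, which uses the $W^{2,N}$ regularity of arbitrary solutions and the barrier of Osserman \cite{O}.

The simplest later treatments we know are those of Galise and Vitolo \cite{GV} and of Galise, Koike, Ley and Vitolo \cite{GKLV}. They obtain the local bound more quickly, by combining Osserman's barrier with the Alexandroff--Bakelman--Pucci inequality for viscosity solutions. The scheme remains the same: local bound, H\"older estimate, compactness and stability, with uniqueness proved separately. These two works, like the journal version of \cite{EFQ}, cover more general operators than we do.

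Our observation is that the uniqueness argument already constructs the solution, provided that $f$ is not regularized. Write $B_R$ for the ball of radius $R$ centered at the origin. If $v$ is a strong solution and $u$ is a viscosity solution of \eqref{main} in $B_R$, then $f$ disappears on subtracting the equations, and the barrier gives
\begin{equation}\label{key}
\sup_{B_{R/2}}|u-v|\le C(N,\Lambda,s)\,R^{-2/(s-1)},
\end{equation}
whatever the boundary values. Hence strong solutions $u_n$ in the balls $B_n$ form a Cauchy sequence, and every solution in $\RR^N$ is its limit. No local bound in terms of $f$, Kato inequality, H\"older estimate or compactness argument is needed. Neither is the regularity of an arbitrary viscosity solution, since we only compare it with the $u_n$.

We quote two standard facts, (A) and (B) below, both about the Pucci operator alone in a bounded set. Everything else is proved in Section 2. The individual devices are not new. The barrier is applied to the difference of two solutions in the uniqueness proofs of \cite{B} and \cite{EFQ}. The use of a strong solution as a test function comes from \cite{CCKS}, and estimating differences of approximate solutions is familiar for equations in divergence form, see \cite{B}. What we add is the reduction of the whole theorem to \eqref{key}. The results of \cite{EFQ} on boundary explosion and on radial data are not discussed.

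\section{The equation with $f\in L^N_{loc}(\RR^N)$}

We begin with the notions of solution, taken from \cite{CCKS}. Throughout, $g(r)=|r|^{s-1}r$, and functions in $W^{2,N}_{loc}$ are identified with their continuous representatives.

\begin{definition}
Let $\Omega\subset\RR^N$ be open. A function $u\in C(\Omega)$ is an $L^N$-viscosity subsolution of \eqref{main} in $\Omega$ if
\begin{equation}\label{sub}
\operatorname*{ess\,lim\,inf}_{x\to\hat x}\big(-\M(D^2\varphi)+g(u)-f\big)(x)\le0
\end{equation}
whenever $\varphi\in W^{2,N}_{loc}(\Omega)$ and $u-\varphi$ has a local maximum at $\hat x\in\Omega$. It is a supersolution if, at local minima, the essential upper limit of the same expression is nonnegative. It is a solution if it is both.

A strong solution is a function in $W^{2,N}_{loc}(\Omega)$ satisfying \eqref{main} a.e.
\end{definition}

These notions are local, since $\varphi$ may be cut off away from $\hat x$. The substitution
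\begin{equation}\label{sym}
(u,f,\M^\pm)\longmapsto(-u,-f,\M^\mp)
\end{equation}
preserves strong solutions and exchanges subsolutions with supersolutions. Directly from the definition of $\M^\pm$ we have
\begin{equation}\label{ell}
\M(X)-\M(Y)\le\M^+(X-Y).
\end{equation}
Also, among intervals of a given length, the integral of $g'(r)=s|r|^{s-1}$ is smallest on the one centered at $0$. Therefore
\begin{equation}\label{mon}
g(a)-g(b)\ge2^{1-s}(a-b)^s\qquad\mbox{for } a\ge b.
\end{equation}

Let $E_R$ be the space of functions in $W^{2,N}_{loc}(B_R)\cap C(\overline B_R)$ that vanish on $\partial B_R$. The two results we quote are the following.

\medskip
\noindent{\bf (A)} {\it Let $\Omega\subset B_R$ be open, $h\in L^N(\Omega)$ and $w\in W^{2,N}_{loc}(\Omega)\cap C(\overline\Omega)$. If $-\M^+(D^2w)\le h$ a.e. in $\Omega$, then, with $C_0=C_0(N,\lambda)$,}
$$\sup_\Omega w\le\sup_{\partial\Omega}w+C_0R\,\|h^+\|_{L^N(\Omega)}.$$

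\noindent{\bf (B)} {\it For every $h\in L^N(B_R)$ there is $v\in E_R$ with $-\M(D^2v)=h$ a.e.}
\medskip

Statement (A) is the classical Alexandroff--Bakelman--Pucci inequality \cite[Theorem 9.1]{GT}, since $\M^+(D^2w)={\rm tr}(A(x)D^2w)$ for a measurable $A$ with $\lambda I\le A\le\Lambda I$. For (B) see \cite[Corollary 3.10]{CCKS}, or \cite[Section 3]{S} with zero drift. It is elementary when $N=1$. In general it rests on the estimates of Caffarelli \cite{C} and Escauriaza \cite{E}. These underlie the $L^N$-viscosity theory, and so the earlier proofs depend on them as well.

Our first lemma provides the approximate solutions. It is a known fact, which we derive from (A) and (B) by the method of continuity.

\begin{lema}\label{ball}
For every $f\in L^N(B_R)$, equation \eqref{main} has a strong solution $v\in E_R$, and $v\ge0$ if $f\ge0$ a.e.
\end{lema}

\noindent{\bf Proof.}
Write $\|\cdot\|$ for the norm of $L^N(B_R)$ and put $K=C_0R\|f\|$. Let $\gamma(r)=g(\max\{-K,\min\{r,K\}\})$. This function is nondecreasing and Lipschitz, say with constant $L$. For $t\ge0$ and $h\in L^N(B_R)$ consider the problem
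\begin{equation}\label{Pt}
-\M(D^2v)+t\gamma(v)=h\quad\mbox{a.e. in }B_R,\qquad v\in E_R.
\end{equation}
Let $v_1,v_2$ solve it with data $h_1,h_2$. By \eqref{ell} and the monotonicity of $\gamma$, we have $-\M^+(D^2(v_1-v_2))\le h_1-h_2$ a.e. in the open set $\{v_1>v_2\}$, on whose boundary $v_1=v_2$. So (A) gives
\begin{equation}\label{lip}
v_1-v_2\le C_0R\,\|(h_1-h_2)^+\|\quad\mbox{in }B_R,
\end{equation}
with a constant independent of $t$.

Fix an integer $k>C_0RL|B_R|^{1/N}$. Suppose that, for some $t$, problem \eqref{Pt} has a solution $Sh$ for every $h$. By \eqref{lip}, this solution is unique and $v\mapsto S(h-\gamma(v)/k)$ is a contraction of $C(\overline B_R)$. Its fixed point solves \eqref{Pt} with $t+1/k$ in place of $t$. Starting from $t=0$, which is (B), we reach $t=1$ in $k$ steps.

Let $v$ be the solution for $t=1$ and $h=f$. Comparing it in \eqref{lip} with the solution $0$ for $h=0$, in both orders, we get $|v|\le K$, and $v\ge0$ if $f\ge0$. In particular $\gamma(v)=g(v)$, so $v$ solves \eqref{main}. $\Box$

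\medskip
The next lemma lets us pass to the limit. It is a special case of results in \cite{L} and \cite{CCKS}, but because $f$ is fixed it follows at once from (A).

\begin{lema}\label{limit}
If $v_n$ are strong solutions of \eqref{main} in $\Omega$ and $v_n\to u$ locally uniformly, then $u$ is an $L^N$-viscosity solution in $\Omega$. In particular, strong solutions are $L^N$-viscosity solutions.
\end{lema}

\noindent{\bf Proof.}
By \eqref{sym} it suffices to show that $u$ is a subsolution. If it is not, there are a test function $\varphi$, a number $\varepsilon>0$ and a closed ball $\overline B\subset\Omega$, with center $\hat x$ and radius $\rho>0$, such that $u-\varphi\le(u-\varphi)(\hat x)$ in $\overline B$ and
$$-\M(D^2\varphi)+g(u)-f\ge2\varepsilon\quad\mbox{a.e. in }B.$$
Let $w_n=v_n-\varphi-\eta|x-\hat x|^2$, where $\eta=\varepsilon/(2N\Lambda)$. For large $n$, \eqref{ell} yields
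$$\M^+(D^2w_n)\ge\M(D^2v_n)-\M(D^2\varphi)-\varepsilon\ge g(v_n)-g(u)+\varepsilon\ge0$$
a.e. in $B$. Hence $w_n(\hat x)\le\max_{\partial B}w_n$ by (A). Letting $n\to\infty$ we get $(u-\varphi)(\hat x)\le\max_{\partial B}(u-\varphi)-\eta\rho^2$, a contradiction. $\Box$

\medskip
We come to the main estimate, which is the only step that needs the super-linearity of $g$.

\begin{lema}\label{diff}
Let $u,v\in C(\overline B_R)$ be, respectively, an $L^N$-viscosity solution and a strong solution of \eqref{main} in $B_R$. Then \eqref{key} holds.
\end{lema}

\noindent{\bf Proof.}
Let $\alpha=2/(s-1)$, so that $\alpha+2=\alpha s$, and let $\xi=R^2-|x|^2$. Osserman's barrier in $B_R$ is
$$U=2\kappa R^\alpha\xi^{-\alpha},\qquad\mbox{where}\quad\kappa^{s-1}=2\alpha\Lambda(N+2\alpha+2).$$
The matrix $D^2(\xi^{-\alpha})=2\alpha\xi^{-\alpha-2}\big(\xi I+2(\alpha+1)\,x\otimes x\big)$ is positive, and its trace is at most $2\alpha(N+2\alpha+2)R^2\xi^{-\alpha-2}$. Thus
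\begin{equation}\label{bar}
\M^+(D^2U)\le2\kappa^sR^{\alpha+2}\xi^{-\alpha-2}=2^{1-s}U^s.
\end{equation}

We claim that $u-v\le U$. Otherwise, put $\varphi=v+U\in W^{2,N}_{loc}(B_R)$. Since $U\to\infty$ at $\partial B_R$, the function $u-\varphi$ has a positive maximum at some $\hat x\in B_R$. By \eqref{ell}, the equation for $v$ and \eqref{bar},
$$-\M(D^2\varphi)+g(u)-f\ \ge\ g(u)-g(v)-2^{1-s}U^s\quad\mbox{a.e. in }B_R.$$
The right hand side is continuous. It is positive at $\hat x$ by \eqref{mon}, because $u-v>U$ there. This contradicts \eqref{sub} and proves the claim.

By \eqref{sym} we also have $v-u\le U$. Finally, $U\le2\kappa(4/3)^\alpha R^{-\alpha}$ in $B_{R/2}$. $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{teo1} (Existence and positivity).}
Let $u_n\in E_n$ be given by Lemma \ref{ball}. For $m\ge n$, the function $u_m$ is an $L^N$-viscosity solution in $B_n$ by Lemma \ref{limit}, so Lemma \ref{diff} gives
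$$\sup_{B_{n/2}}|u_m-u_n|\le Cn^{-2/(s-1)}.$$
Hence $u_n$ converges locally uniformly in $\RR^N$ to a continuous function $u$. By Lemma \ref{limit}, $u$ is an $L^N$-viscosity solution in every ball, and so in $\RR^N$. If $f\ge0$ a.e., then every $u_n$ is nonnegative, and so is $u$. $\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{teo1} (Uniqueness).}
If $\tilde u$ is any $L^N$-viscosity solution in $\RR^N$, Lemma \ref{diff} gives $|\tilde u-u_n|\le Cn^{-2/(s-1)}$ in $B_{n/2}$. Thus $\tilde u=\lim u_n=u$. $\Box$

\begin{remark}
The proof shows that $|u-u_n|\le Cn^{-2/(s-1)}$ in $B_{n/2}$, with $C$ independent of $f$ and $\lambda$. The local bound from which the earlier proofs start is now a consequence: comparing $u$ with the solution of Lemma \ref{ball}, which is bounded by $K$, we find
$$\sup_{B_{R/2}}|u|\le CR^{-2/(s-1)}+C_0R\,\|f\|_{L^N(B_R)}.$$
\end{remark}

\begin{remark}
The possibility of non-radial data with less than $L^N$ integrability is raised in the introduction of \cite{EFQ}. For $N\ge2$ there is $p_0=p_0(N,\Lambda/\lambda)\in[N/2,N)$ such that, for $p_0<p<N$, (A) and (B) hold with $L^p$ and $W^{2,p}_{loc}$ in place of $L^N$ and $W^{2,N}_{loc}$, and with $C(N,p,\lambda,\Lambda)R^{2-N/p}$ in place of $C_0R$; see \cite{E} and \cite{CCKS}. With these replacements, and with $|B_R|^{1/p}$ in the choice of $k$, the proof above is unchanged. So Theorem \ref{teo1} also holds for $f\in L^p_{loc}(\RR^N)$ and $L^p$-viscosity solutions.
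\end{remark}

\end{document}
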